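\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dzw}{\,d\mathbf z\,d\mathbf w}

\title{A sharp Tracy--Widom theorem for the width of non-intersecting Brownian bridges with arbitrary starting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a contour integral formula for the distribution of the width of $n$ non-intersecting Brownian bridges that start at arbitrary points and end at a common point. We deduce that the Kolmogorov distance between the optimally normalized width and the GUE Tracy--Widom distribution is bounded above and below by absolute constants times an explicit ratio of Lyapunov type. Nothing is assumed about the starting points, so this gives a necessary and sufficient condition for Tracy--Widom fluctuations. For a common starting point, where Baik and Liu proved convergence, the exact rate is $n^{-2/3}$, and we obtain an expansion to all orders that is uniform on the real line.
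\end{abstract}

\section{Introduction}

We first prove an exact formula for the distribution of the width of non-intersecting Brownian bridges with arbitrary starting points. We then use it to determine, for every starting configuration, how far this distribution is from the GUE Tracy--Widom distribution $F$ of \cite{TW}. The main result is Theorem~\ref{thm:main}.

\subsection{A contour integral formula}

Let $n\ge2$ and $a=(a_1\le\dots\le a_n)\in\R^n$. Let $X_1(t)<\dots<X_n(t)$, $0<t<1$, be standard Brownian bridges with $X_j(0)=a_j$ and $X_j(1)=0$, conditioned not to meet. We realize them in the usual way as the eigenvalues of $(1-t)\diag(a)+H(t)$, where $H$ is a Hermitian Brownian bridge from $0$ to $0$ whose diagonal entries are standard bridges. Their \emph{width} is
\[
 W=W(a):=\max_{0\le t\le1}\big(X_n(t)-X_1(t)\big).
\]
In this realization $W(a)$ is continuous in $a$, and it does not change if a constant is added to all the $a_j$. Also $W\ge a_n-a_1$.

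For $c\in\R$ define the wedges
\[
 \Gamma_c=\{c+re^{\pm\ii\pi/4}:r\ge0\},\qquad \Gamma'_c=\{c-re^{\pm\ii\pi/4}:r\ge0\},
\]
both oriented upward. For $z,w\in\mathbb C^k$ write $d\mathbf z\,d\mathbf w=\prod_{i=1}^k\frac{dz_i}{2\pi\ii}\frac{dw_i}{2\pi\ii}$, and introduce the $2k\times2k$ Cauchy determinant
\begin{equation}\label{eq:D}
 D_M(z,w)=\det\begin{pmatrix}\big[\frac1{z_i-z_j+M}\big]&\big[\frac1{z_i-w_j}\big]\\[3pt]
 \big[\frac1{w_i-z_j}\big]&\big[\frac1{w_i-w_j-M}\big]\end{pmatrix}.
\end{equation}

\begin{thm}\label{thm:formula}
Let $M>a_n-a_1$ and $a_n-M<c'<c<a_1$. Then
\begin{equation}\label{eq:formula}
 \Prob(W\le M)=\sum_{k=0}^\infty\frac{(-1)^k}{k!^2}\int_{\Gamma_c^k\times(\Gamma'_{c'})^k}D_M(z,w)\prod_{i=1}^k\frac{\phi(z_i)}{\phi(w_i)}\dzw,
 \qquad \phi(z)=e^{-Mz}\prod_{j=1}^n\frac{z+M-a_j}{z-a_j}.
\end{equation}
\end{thm}

\subsection{Distance from the Tracy--Widom distribution}

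Baik and Liu \cite[Theorem 1.2]{BL} proved that for $a=0$ and each fixed $x$,
\begin{equation}\label{eq:BL}
 \lim_{n\to\infty}\Prob\big(W\le2\sqrt n+2^{-2/3}n^{-1/6}x\big)=F(x).
\end{equation}
For general $a$ the normalization is as follows. Among the open intervals $(y_-,y_+)$ that contain all the $a_j$ and satisfy $\sum_j[(y_+-a_j)(a_j-y_-)]^{-1}\le1$, take the shortest. It exists by compactness, and it is unique because the sum is strictly convex in $(y_-,y_+)$. In terms of $u_j=y_+-a_j$ and $v_j=a_j-y_-$, the optimality conditions are
\begin{equation}\label{eq:crit}
 \sum_j\frac1{u_jv_j}=1,\qquad \sum_j\frac1{u_j^2}=\sum_j\frac1{v_j^2}.
\end{equation}
Put $S_k=\sum_j(u_j^{-k}+v_j^{-k})$ and
\begin{equation}
 \mu=y_+-y_-=S_1,\qquad \sigma=\frac{2S_3^{1/3}}{2+S_2},\qquad L=\frac{S_5}{S_3^{5/3}}.
\end{equation}
We have $(2n)^{-2/3}\le L\le1$. For $a=0$ these numbers are $\mu=2\sqrt n$, $\sigma=2^{-2/3}n^{-1/6}$ and $L=(2n)^{-2/3}$.

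\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that for every $n\ge2$ and every $a$,
\[
 cL\le\inf_{\mu'\in\R,\ \sigma'>0}\ \sup_{x\in\R}\big|\Prob(W\le\mu'+\sigma'x)-F(x)\big|
 \le\sup_{x\in\R}\big|\Prob(W\le\mu+\sigma x)-F(x)\big|\le CL.
\]
In particular, along a sequence of configurations, the width converges to $F$ under some affine normalization if and only if $L\to0$.
\end{thm}

Thus $L$ plays the role of the Lyapunov ratio in the Berry--Esseen theorem, except that here it also bounds the error from below. The criterion locates sharp thresholds, such as the following.

\begin{cor}\label{cor:spaced}
Let $a_j=j\delta_n$ with $\delta_n>0$. As $n\to\infty$, the width converges to $F$ under some affine normalization if and only if $2\log n-n\delta_n^2\to+\infty$.
\end{cor}

The upper bound in Theorem~\ref{thm:main} comes from an expansion to all orders that holds for every $a$; see Theorem~\ref{thm:general}. In the setting of \eqref{eq:BL} it takes the following form.

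\begin{thm}\label{thm:zero}
Let $a=0$. There are linear differential operators $\mathcal L_1,\mathcal L_2,\dots$ with coefficients in $\mathbb Q[x]$ such that for every $J\ge1$,
\[
 \sup_{x\in\R}\Big|\Prob\big(W\le2\sqrt n+2^{-2/3}n^{-1/6}x\big)-F(x)-\sum_{j=1}^{J-1}\frac{\mathcal L_jF(x)}{(2n)^{2j/3}}\Big|\le\frac{C_J}{n^{2J/3}}.
\]
The first one is given by $\mathcal L_1F=\frac1{20}(x^2F'-9F'')$.
\end{thm}

\begin{rmk}
For fixed $n$ the width was studied by Feierl \cite{Feierl}. A form of \eqref{eq:BL} was predicted in \cite{FMS} through Yang--Mills theory on the sphere. The discrete orthogonal polynomials attached to the case $a=0$ were analyzed in the critical window, with correction terms, in \cite{Liechty,LW}. General $a$ corresponds to Yang--Mills theory on a disc, whose phase transition was located non-rigorously by Gross and Matytsin \cite{GM}. We are not aware of an earlier rate in \eqref{eq:BL}, or of a fluctuation theorem for the width with general starting points.
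\end{rmk}

More is known about statistics that involve only one edge. The height $\max_tX_n(t)$ is treated in \cite{NR} for $a=0$ and in \cite{LNR} in the presence of outliers. Rahman \cite{Rahman} gives a Fredholm determinant for it with general $a$. Airy limits at the edge of Dyson Brownian motion hold under sufficient conditions on the initial data \cite{CNV,Rahman}, and critical outliers lead to the deformed laws of \cite{BBP,BP}. For the largest eigenvalue of the classical ensembles, the rate $n^{-2/3}$ is proved in \cite{EK,JM}. Expansions on half-lines $x\ge x_0$ are given by Bornemann \cite{Bornemann} and by Liu, Mao and Zhang \cite{LMZ}. Bornemann observed, for the terms he computed, that the corrections are combinations of derivatives of $F$ with polynomial coefficients. Theorem~\ref{thm:zero} shows that for the width this holds at every order.

The proofs borrow several ideas. The starting point is the reflection formula of \cite{HW} and \cite[Lemma 3.1]{BL}. The integrals $J(h)$ of Section~\ref{sec:formula} are of the kind introduced by Br\'ezin and Hikami \cite{BH}, and the grouping of residues into strings is familiar from \cite{BC}. Lemma~\ref{lm:loop} is a Virasoro constraint in the spirit of \cite{ASvM}. We do not use \eqref{eq:BL}.

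\begin{rmk}
The method needs the bridges to share one of their two endpoints, and we prove nothing when both ends are general. The constant $c$ in Theorem~\ref{thm:main} comes from a compactness argument and is not effective.
\end{rmk}

\subsubsection*{Organization of paper}
Section~\ref{sec:formula} proves Theorem~\ref{thm:formula}. In Section~\ref{sec:scaled} we rescale the formula and prepare three lemmas. Section~\ref{sec:exp} contains the expansion, from which Theorem~\ref{thm:zero} and the upper bound in Theorem~\ref{thm:main} follow. The lower bound and Corollary~\ref{cor:spaced} are proved in Section~\ref{sec:lower}. In Sections~\ref{sec:scaled} and~\ref{sec:exp} no constant depends on $n$, $a$ or $x$. We write $x_\pm=\max(\pm x,0)$.

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:formula}

On the contours, the denominators in \eqref{eq:D} are bounded away from zero, and $\phi(z)$ and $1/\phi(w)$ decay exponentially. By Hadamard's inequality the series \eqref{eq:formula} converges locally uniformly in $(a,M)$, so its sum is continuous. Since $W(a)$ is continuous in $a$, we may assume that the $a_j$ are distinct. Let $\Delta$ denote the Vandermonde determinant.

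\begin{lm}
For $M>a_n-a_1$,
\begin{equation}\label{eq:lattice}
 \Prob(W\le M)=\sum_{\substack{h\in\Z^n\\ h_1+\dots+h_n=0}}\frac{\Delta(a+Mh)}{\Delta(a)}\,e^{-\frac12(|a+Mh|^2-|a|^2)}.
\end{equation}
\end{lm}

\begin{proof}
Let $a'_1<\dots<a'_n<a_1'+M$. By \cite[Lemma 3.1]{BL} and the Karlin--McGregor formula, non-intersecting bridges from $a$ to $a'$ have width less than $M$ with probability
\[
 \sum_{h_1+\dots+h_n=0}\frac{\det[e^{-(a_i+h_iM-a'_j)^2/2}]}{\det[e^{-(a_i-a'_j)^2/2}]}.
\]
These bridges are the eigenvalues of $(1-t)\diag(a)+tU\diag(a')U^*+H(t)$ for a random unitary $U$. Hence their width tends to $W$ in law as $a'\to0$. By the Harish-Chandra--Itzykson--Zuber formula, $\det[e^{x_ia_j'}]$ is $\Delta(x)\Delta(a')/\prod_{j<n}j!$ times a factor between $e^{-|x||a'|}$ and $e^{|x||a'|}$. By dominated convergence the sum tends to the right side of \eqref{eq:lattice}, which is continuous in $M$.
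\end{proof}

We show that the $k$th term of \eqref{eq:formula} equals the part of \eqref{eq:lattice} with $\sum|h_i|=2k$. Call this part $\Sigma_k$.

Let $Q(y)=\prod_j(y-a_j)$ and $G(y)=Q(y)e^{-y^2/2}$. For $h\in(\Z\setminus\{0\})^r$ put
\[
 \omega_h(y)=\det\Big[\frac1{y_i+h_iM-y_j}\Big]_{i,j=1}^r\prod_{i=1}^r\frac{G(y_i+h_iM)}{G(y_i)},\qquad
 J(h)=\oint_{\gamma_0^r}\omega_h(y)\prod_i\frac{dy_i}{2\pi\ii},
\]
where $\gamma_0$ is a thin positively oriented loop around $[a_1,a_n]$.

The Lagrange polynomials $\ell_j(y)=Q(y)/((y-a_j)Q'(a_j))$ satisfy $\Delta(a+Mh)/\Delta(a)=\det[\ell_j(a_i+h_iM)]$. If $h_i=0$, the $i$th row is the $i$th unit vector. Hence the summand in \eqref{eq:lattice} is
\[
 \det\Big[\frac1{a_i+h_iM-a_j}\Big]_{i,j\in S}\ \prod_{i\in S}\frac{G(a_i+h_iM)}{G'(a_i)},\qquad S=\{i:h_i\ne0\}.
\]
These expressions are exactly the residues that occur in the integrals $J$, because a residue with two equal points has two equal columns and vanishes. Since $J$ is symmetric,
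\begin{equation}\label{eq:Sigma}
 \Sigma_k=\sum_{r_+,r_-}\frac1{r_+!\,r_-!}\sum_{h^+,h^-}J(h^+,-h^-),
\end{equation}
where $h^\pm$ runs over the compositions of $k$ into $r_\pm$ positive parts.

Let $\gamma_+$ be $\Gamma_c$ with reversed orientation, and let $\gamma_-=\Gamma'_{c'}+M$. Both wind positively around $\gamma_0$. Now $\phi(z)$ is a constant multiple of $G(z+M)/G(z)$. With $y_i=z_i$ and $y_{k+i}=w_i+M$, the $k$th term of \eqref{eq:formula} therefore becomes
\begin{equation}\label{eq:wedge}
 \frac1{k!^2}\int_{\gamma_+^k\times\gamma_-^k}\omega_{(1,\dots,1,-1,\dots,-1)}(y)\prod_i\frac{dy_i}{2\pi\ii}.
\end{equation}

Consider, more generally, an integral of $\omega_h$ in which each $y_i$ runs over either $\gamma_0$ or $\gamma_{\operatorname{sgn}h_i}$. The determinant is bounded on these contours. Suppose that $h_j>0$ and that $y_j$ runs over $\gamma_+$. The integrand decays exponentially inside this wedge, so we may shrink the contour of $y_j$ to $\gamma_0$.

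The poles $y_j=y_i-h_jM$ lie outside the wedge, and so do the poles $y_j=y_i+h_iM$ with $h_i<0$. Indeed, a left translate of $\gamma_+$ is outside $\gamma_+$, and $\re y-M\le c'<c$ for $y\in\gamma_0\cup\gamma_-$. The poles $y_j=y_i+h_iM$ with $h_i>0$ and $i\ne j$ lie inside the wedge and outside $\gamma_0$, so they are crossed.

The residue at such a pole is again of the form $\omega$, with $y_j$ deleted and $h_i$ replaced by $h_i+h_j$. To see this, relabel so that $(i,j)=(r-1,r)$. The entry $(r-1,r)$ has residue $-1$. Its cofactor is minus the determinant with rows $1,\dots,r-2,r$ and columns $1,\dots,r-1$. The two ratios of $G$ telescope. The case $h_j<0$ is the mirror image, with the same residues.

Apply this to $y_1,\dots,y_{2k}$ in \eqref{eq:wedge}, in that order. Begin with $2k$ lists, each containing one label. At step $j$, the list headed by $j$ either stays as it is, with $y_j$ moved to $\gamma_0$, or is appended to another list of the same sign. The choice at step $j$ is the choice of the predecessor of $j$, if any. Hence every arrangement of the positive labels and of the negative labels into unordered collections of ordered lists occurs exactly once. It contributes $J(h^+,-h^-)$, where $h^\pm$ are the lengths of the lists. There are $k!$ ways to place $k$ labels in a sequence of lists of prescribed lengths, and a collection of $r$ lists can be ordered in $r!$ ways. So \eqref{eq:wedge} equals \eqref{eq:Sigma}. \qed

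\section{The rescaled formula}\label{sec:scaled}

\subsection{Scaling}

Set $s=S_3^{1/3}$ and
\[
 p_j=\frac1{sv_j},\quad q_j=\frac1{su_j},\quad \alpha_l=\sum_jp_j^l,\quad\beta_l=\sum_jq_j^l,\quad b=s\sigma,\quad\nu=\frac1{s\mu},\quad\epsilon=\max_j\max(p_j,q_j).
\]
The definitions and \eqref{eq:crit} give
\begin{equation}\label{eq:rel}
 \alpha_3+\beta_3=1,\quad\alpha_5+\beta_5=L,\quad\alpha_2=\beta_2,\quad s^{-2}=\sum_jp_jq_j,\quad b^{-1}=s^{-2}+\beta_2,\quad \nu\le p_j,q_j.
\end{equation}
By H\"older's inequality, $(\alpha_4+\beta_4)^2\le L$ and $1\le(\alpha_2+\beta_2)^2L$. Therefore
\begin{equation}\label{eq:sizes}
 \epsilon^5\le L\le\epsilon^2\le1,\qquad \max(\alpha_4+\beta_4,\ b/2,\ \nu)\le\sqrt L,\qquad \alpha_l+\beta_l\le\epsilon^{l-5}L\quad(l\ge5).
\end{equation}
Define, with the principal logarithm,
\[
 E(\zeta)=-\log(1-\zeta)-\zeta-\frac{\zeta^2}2,\qquad V(z)=-xz+\sum_j\big[E(p_jz)-E(-q_j(z+bx))\big].
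\]
For $M=\mu+\sigma x$, the function $\phi(y_-+z/s)$ is a constant multiple of
\[
 e^{-Mz/s}\prod_j\frac{1+q_j(z+bx)}{1-p_jz}.
\]
Since $M/s=\alpha_1+\beta_1+bx/s^2$, the relations \eqref{eq:rel} show that this is a constant multiple of $e^{V(z)}$. The constants cancel in \eqref{eq:formula}, and $D$ is homogeneous of degree $-2k$. Hence
\begin{equation}\label{eq:scaled}
 \Prob(W\le\mu+\sigma x)=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int_{\Gamma_c^k\times(\Gamma'_{c'})^k}D_{\nu^{-1}+bx}(z,w)\prod_ie^{V(z_i)-V(w_i)}\dzw
\end{equation}
whenever $-\epsilon^{-1}-bx<c'<c<\epsilon^{-1}$.

\subsection{Two estimates}

The rays of angle $\pm\pi/4$ are descent paths for each summand of $V$ separately. This is why no assumption on $a$ is needed. Fix $c_0=1/800$.

\begin{lm}\label{lm:descent}
Let $\zeta=t+re^{\pm\ii\pi/4}$ with $-c_0\le t\le c_0$ and $r\ge0$. Then
\[
 \max\big(\re E(\zeta),\,-\re E(-\zeta)\big)\le C|t|^3-\frac{r^3}{5(1+r)^2}.
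\]
\end{lm}

\begin{proof}
The derivatives of $E(\zeta)$ and $-E(-\zeta)$ are $\zeta^2/(1\mp\zeta)$. For $t=0$, the $r$-derivatives of their real parts are thus $-r^2/(\sqrt2\,|1\mp\zeta|^2)$. So for $t=0$ both real parts are at most $-r^3/(3\sqrt2(1+r)^2)$. For $|t|\le c_0$ we have $|1\mp\zeta|\ge(1+r)/4$. Hence the shift by $t$ changes either function by at most
\[
 \frac{4|t|(r+|t|)^2}{1+r}\le8|t|^3+\frac{8|t|(r^2+r^3)}{(1+r)^2}\le C|t|^3+\frac{r^3}{50(1+r)^2}.
\]
Finally, $\frac1{3\sqrt2}-\frac1{50}>\frac15$.
\end{proof}

\begin{lm}\label{lm:cauchy}
Suppose that $|x_i-y_j|\ge\rho$ for $1\le i,j\le N$, and that $l$ of the $x_i$ lie in a set of diameter at most $\rho/2$. Then
$\big|\det[(x_i-y_j)^{-1}]\big|\le N^{N/2}\rho^{-N}2^{-l(l-1)/2}$.
\end{lm}

\begin{proof}
Let these points be $x_1,\dots,x_l$. Taking divided differences replaces row $i\le l$ by $\pm\prod_{m\le i}(x_m-y_j)^{-1}$ and extracts the factor $\Delta(x_1,\dots,x_l)$. Now use Hadamard's inequality.
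\end{proof}

\subsection{Moments of the limiting integral}

Write $(\zeta_1,\dots,\zeta_{2k})=(z_1,\dots,z_k,w_1,\dots,w_k)$. Let $\eta_i=1$ for $i\le k$ and $\eta_i=-1$ for $i>k$. Set $P_l=\sum_i\eta_i\zeta_i^l$, so that $P_0=0$. Cauchy's determinant formula gives
\begin{equation}\label{eq:product}
 D_M=D_\infty\prod_{i<j}\Big(1-\frac{(\zeta_i-\zeta_j)^2}{M^2}\Big)^{-\eta_i\eta_j},\qquad
 D_\infty:=\det\Big[\frac1{z_i-w_j}\Big]^2=\prod_{i<j}(\zeta_i-\zeta_j)^{2\eta_i\eta_j}.
\end{equation}
For a polynomial $R$ in $P_1,P_2,\dots$ and any $\rho>0$, define
\[
 \langle R\rangle=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int_{\Gamma_\rho^k\times(\Gamma'_{-\rho})^k}R\,I_0\dzw,\qquad I_0=D_\infty\,e^{P_3/3-xP_1}.
\]
The series converges absolutely by Hadamard's inequality. Insert $(z-w)^{-1}=\int_0^\infty e^{-t(z-w)}dt$ in both determinants and use Andr\'eief's identity. This gives
\[
 \langle1\rangle=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int_{\R_+^{2k}}\det[\operatorname{Ai}(x+t_i+t_j')]^2\,dt\,dt',
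\]
which is the Fredholm series of the Airy kernel on $(x,\infty)$. Thus $\langle1\rangle=F(x)$ and $\langle P_1^m\rangle=(-1)^mF^{(m)}(x)$.

\begin{lm}\label{lm:loop}
For $j\ge-1$ and every polynomial $R$,
\begin{equation}\label{eq:loop}
 \Big\langle\Big(P_{j+3}-xP_{j+1}+\sum_{l=1}^{j-1}P_lP_{j-l}\Big)R+\sum_{l\ge1}lP_{l+j}\frac{\partial R}{\partial P_l}\Big\rangle=0.
\end{equation}
Consequently, the bracket of every non-constant monomial is a finite linear combination of $F',F'',\dots$ with coefficients in $\Z[x]$. In particular,
\begin{equation}\label{eq:moments}
\begin{gathered}
 \langle P_2\rangle=\langle P_4\rangle=0,\qquad\langle P_3\rangle=-xF',\qquad\langle P_5\rangle=-x^2F'-F'',\\
 \langle P_2^2\rangle=2F',\qquad\langle P_2P_4\rangle=4xF',\qquad\langle P_4^2\rangle=8x^2F'+4F''.
\end{gathered}
\end{equation}
\end{lm}

\begin{proof}
The integral of $\sum_i\partial_{\zeta_i}(\zeta_i^{j+1}RI_0)$ vanishes. This is \eqref{eq:loop}, because
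\[
 \sum_i(j+1)\zeta_i^j+\sum_{i\ne m}\eta_i\eta_m\frac{\zeta_i^{j+1}-\zeta_m^{j+1}}{\zeta_i-\zeta_m}=\sum_{l=0}^jP_lP_{j-l}.
\]
Give $P_l$ the weight $l$. For a monomial $R$, equation \eqref{eq:loop} expresses $\langle P_{j+3}R\rangle$ through non-constant monomials of smaller weight. By induction only powers of $P_1$ remain. The choices $R=1,P_2,P_4$ give \eqref{eq:moments}.
\end{proof}

\section{Expansion to all orders}\label{sec:exp}

\begin{thm}\label{thm:general}
There are functions $F_2,F_3,\dots$ such that for all $n$, $a$ and $J\ge2$,
\begin{equation}\label{eq:general}
 \sup_{x\in\R}\Big|\Prob(W\le\mu+\sigma x)-F(x)-\sum_{j=2}^{J-1}F_j(x)\Big|\le C_J\epsilon^J,\qquad \sup_{x\in\R}|F_j(x)|\le C_j\epsilon^{j-2}L.
\end{equation}
Each $F_j$ is a finite linear combination of the functions $x^iF^{(m)}(x)$ with $m\ge1$. Its coefficients are universal rational polynomials in $b$, $\nu$ and $\alpha_l,\beta_l$ $(l\ge3)$. They are homogeneous of degree $j$ when $b,\nu$ are given degree $1$ and $\alpha_l,\beta_l$ degree $l-3$. With $\kappa=\alpha_4-\beta_4$, we have $F_2=K_1x^2F'-K_2F''$, where
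\begin{equation}\label{eq:K}
 K_1=-\frac L5+\frac{\kappa^2}4+b(\alpha_3\beta_4+\alpha_4\beta_3)-b^2\alpha_3\beta_3,\qquad K_2=\frac L5-\frac{\kappa^2}8+\nu^2.
\end{equation}
\end{thm}

We use the following standard facts \cite{TW,BBD}. As $x\to-\infty$, $\log F(x)\sim-|x|^3/12$. As $x\to+\infty$,
\begin{equation}\label{eq:tail}
 -\log(1-F(x))=\tfrac43x^{3/2}+\tfrac32\log x+O(1).
\end{equation}
For $m\ge1$, the ratio $F^{(m)}/F$ is a polynomial in $x$, the Hastings--McLeod function and its derivative, and every term contains one of the last two. These two functions grow at most polynomially at $-\infty$ and decay faster than any exponential at $+\infty$. Therefore
\begin{equation}\label{eq:TWbound}
 \min(F(x),1-F(x))+|x^iF^{(m)}(x)|\le C_{i,m}\,e^{-x_-^3/13-x_+}\qquad(i\ge0,\ m\ge1).
\end{equation}

\subsection{The coefficients}

We interpolate between \eqref{eq:scaled} and $\langle1\rangle$. Let $\hat E(\zeta)=\zeta^{-3}E(\zeta)=\int_0^1t^2(1-t\zeta)^{-1}dt$, and put
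\begin{gather*}
 V_\theta(z)=-xz+\sum_j\big[p_j^3z^3\hat E(\theta p_jz)+q_j^3\xi^3\hat E(-\theta q_j\xi)\big],\qquad\xi=z+\theta bx,\\
 \tau_\theta=\frac{\theta\nu}{1+\theta^2\nu bx},\qquad I_\theta=D_{1/\tau_\theta}(z,w)\prod_ie^{V_\theta(z_i)-V_\theta(w_i)}.
\end{gather*}
Then $I_1$ is the integrand in \eqref{eq:scaled}, and $I_0$ is as before. Fix $z$, $w$, $x$ and take $\theta$ small. By \eqref{eq:product},
\begin{gather*}
 V_\theta(z)=-xz+\sum_{l\ge3}\frac{\theta^{l-3}}l\big(\alpha_lz^l-(-1)^l\beta_l(z+\theta bx)^l\big),\\
 \log\frac{D_{1/\tau}}{D_\infty}=\sum_{r\ge1}\frac{\tau^{2r}}{2r}\sum_{l=1}^{2r-1}(-1)^l\binom{2r}lP_lP_{2r-l}.
\end{gather*}
Hence $I_\theta=I_0\exp(\sum_{j\ge1}\theta^jU_j)$. Here $U_j$ is a polynomial in $x,P_1,P_2,\dots$ that does not depend on $k$ and vanishes when all $P_l$ do. Its coefficients are homogeneous of degree $j$. The first two are
\[
 U_1=\frac\kappa4P_4+\beta_3bxP_2,\qquad U_2=\frac L5P_5-\beta_4bxP_3+\beta_3b^2x^2P_1-\nu^2P_1^2.
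\]
Let $F_j$ be the bracket of the coefficient of $\theta^j$ in $I_\theta/I_0$. Then $F_0=F$. By \eqref{eq:moments}, $F_1=\langle U_1\rangle=0$, and $F_2=\langle U_2+U_1^2/2\rangle$ is given by \eqref{eq:K}. Lemma~\ref{lm:loop} shows that every $F_j$ with $j\ge2$ has the stated form. By \eqref{eq:sizes}, a monomial of degree $j\ge2$ in the parameters is $O(\epsilon^{j-2}L)$. Together with \eqref{eq:TWbound}, this proves the second bound in \eqref{eq:general}.

\subsection{The remainder}

\begin{prop}\label{prop:local}
There are absolute constants $\epsilon_0,C_0>0$ such that for $\epsilon\le\epsilon_0$, $|x|\le\epsilon^{-1/2}$ and every $J\ge1$,
\[
 \Big|\Prob(W\le\mu+\sigma x)-\sum_{j=0}^{J-1}F_j(x)\Big|\le C_J\,\epsilon^J(1+|x|)^{4J}e^{C_0x_-^3}.
\]
\end{prop}

It will be important that $C_0$ does not depend on $J$.

\begin{proof}
Let $\rho=1+\sqrt{x_-}$. For small $\epsilon_0$ we have $|bx|\le2\sqrt\epsilon\le\frac12$ and $\epsilon(\rho+2)\le c_0$. We may therefore use the contours $\Gamma_\rho$ and $\Gamma'_{-\rho}$ in \eqref{eq:scaled}.

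\emph{Step 1: real $\theta$.} Let $-1\le\theta\le1$ and $z=\rho+re^{\pm\ii\pi/4}$. Apply Lemma~\ref{lm:descent} at the points $|\theta|p_jz$ and $|\theta|q_j\xi$, divide by $|\theta|^3$, and sum using $\alpha_3+\beta_3=1$. This gives
\[
 \re V_\theta(z)\le\rho^2(\rho+r)+C\rho^3-\frac{r^3}{5(1+\epsilon r)^2},
\]
and the case $\theta=0$ follows by continuity. For $r\ge10\rho$ the last fraction is at least $5\rho^2r$. The function $-V_\theta(-z)$ is treated in the same way. So for an absolute constant $C_*$,
\begin{equation}\label{eq:ReV}
 \re V_\theta(z)\le C_*\rho^3-2\rho^2|z|\quad\text{on }\Gamma_\rho,\qquad-\re V_\theta(w)\le C_*\rho^3-2\rho^2|w|\quad\text{on }\Gamma'_{-\rho}.
\end{equation}

\emph{Step 2: complex $\theta$.} Fix $k\ge1$ and points on the contours. Put $Z=\sum_i|\zeta_i|\ge2\rho$ and $Y=Z+|x|$. Let $\Omega$ be the set of complex $\theta$ within distance $c_1/(\epsilon Y^4)$ of $[-1,1]$, where $c_1$ is a small absolute constant. On $\Omega$ we have $\epsilon|\theta|\le\epsilon+c_1Y^{-4}$. Since $b\le2\epsilon$ and $\nu\le\epsilon$, it follows that
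\[
 |\theta bx|\le1,\qquad|\theta^2\nu bx|\le\tfrac12,\qquad|\tau_\theta|\le\frac1{2\rho},\qquad|\partial_\theta\tau_\theta|\le6\epsilon.
\]
Moreover, all arguments of $\hat E$ in $I_\theta$ stay within distance $1/10$ of the lines $\im\zeta=\pm\re\zeta$. There $\hat E$ and $\hat E'$ are analytic and bounded. Thus
\[
 |\partial_\theta V_\theta(\zeta_i)|\le C\epsilon(|\zeta_i|^4+|x||\zeta_i|^2),
\]
and the sum over $i$ is at most $C\epsilon Y^4$. Comparing with the nearest point of $[-1,1]$ and using \eqref{eq:ReV}, we get
\begin{equation}\label{eq:weights}
 \Big|\prod_ie^{V_\theta(z_i)-V_\theta(w_i)}\Big|\le Ce^{2C_*k\rho^3-\rho^2Z}e^{-Z},\qquad\theta\in\Omega.
\end{equation}

If $\zeta_i$ and $\zeta_j$ lie on the same wedge, then $|\re(\zeta_i-\zeta_j)|\le|\im(\zeta_i-\zeta_j)|$. Hence $|1\pm\tau_\theta(\zeta_i-\zeta_j)|$ is at least $1/\sqrt2$ for $\theta\in[-1,1]$, and at least $1/2$ on $\Omega$. Points on different wedges are at least $2\rho$ apart. So the entries of the matrix in $D_{1/\tau_\theta}$ are analytic on $\Omega$ and bounded by $1/\rho$.

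\emph{Step 3: a bound on the integrand.} We claim that
\begin{equation}\label{eq:Ibound}
 |I_\theta|\le e^{C\rho^6}(2k)^ke^{-Z},\qquad\theta\in\Omega.
\end{equation}
If $Z\ge2C_*k\rho$, this follows from \eqref{eq:weights} and Hadamard's inequality. Otherwise at least $k/2$ of the $z_i$ satisfy $|z_i|\le4C_*\rho$. That part of $\Gamma_\rho$ is covered by a bounded number of sets of diameter $\rho/2$. So Lemma~\ref{lm:cauchy} applies with some $l\ge c_2k$, where $c_2>0$ is absolute. Then $e^{2C_*k\rho^3}2^{-l(l-1)/2}\le e^{C\rho^6}$, which proves \eqref{eq:Ibound}.

Cauchy's estimate now gives, for $-1\le\theta\le1$,
\[
 |\partial_\theta^JI_\theta|\le C_J(\epsilon Y^4)^Je^{C\rho^6}(2k)^ke^{-Z}\le C_J'\,\epsilon^J(1+|x|)^{4J}e^{C\rho^6}(2k)^ke^{-Z/2}.
\]
The integral of $e^{-Z/2}$ is at most $C^k$, the series $\sum_k(2Ck)^k/k!^2$ converges, and $\rho^6\le32(1+x_-^3)$. Taylor's theorem on $0\le\theta\le1$ completes the proof.
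\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first bound in \eqref{eq:general} remains to be shown. Since the $F_j$ are bounded, we may assume that $\epsilon$ is small in terms of $J$. Set
\[
 x_1=-(13J\log\epsilon^{-1})^{1/3},\qquad x_2=J\log\epsilon^{-1}.
\]
On $[x_1,x_2]$ apply Proposition~\ref{prop:local} with $J'=\lceil J+13C_0J\rceil+1$ in place of $J$. The error is $O(\epsilon^{J+1}(\log\epsilon^{-1})^{4J'})$, and each $F_j$ with $J\le j<J'$ is $O(\epsilon^J)$. This proves the bound on $[x_1,x_2]$.

By \eqref{eq:TWbound}, $\min(F,1-F)$ and each $F_j$ with $j\ge2$ are $O(\epsilon^J)$ outside $(x_1,x_2)$. The bound at the two endpoints then shows that $\Prob(W\le\mu+\sigma x_1)$ and $\Prob(W>\mu+\sigma x_2)$ are $O(\epsilon^J)$. By monotonicity the bound extends to all of $\R$.
\end{proof}

Take $J=6$ and use $\epsilon^5\le L$. We obtain
\begin{equation}\label{eq:second}
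 \Prob(W\le\mu+\sigma x)=F(x)+K_1x^2F'(x)-K_2F''(x)+O(L^{6/5})
\end{equation}
uniformly in $x$, $n$ and $a$. Since $K_1,K_2=O(L)$, \emph{the upper bound in Theorem~\ref{thm:main} follows.}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
For $a=0$ we have
\[
 p_j=q_j=b=2\nu=\epsilon=(2n)^{-1/3},\qquad \alpha_l=\beta_l=\epsilon^{l-3}/2.
\]
So $\epsilon^{-j}F_j$ does not depend on $n$, and \eqref{eq:K} gives $K_1=\epsilon^2/20$ and $K_2=9\epsilon^2/20$.

It remains to show that $F_j=0$ for odd $j$. Fix $x$ and take $n$ large. By the proof of Proposition~\ref{prop:local}, the function $\sum_k(-1)^kk!^{-2}\int I_\theta\dzw$ is smooth on $-1\le\theta\le1$, and its Taylor coefficients at $0$ are the $F_j(x)$. Since $p_j=q_j$,
\[
 V_{-\theta}(z)=V_\theta(z-\theta bx)-\theta bx^2.
\]
By \eqref{eq:product}, $D_{1/\tau_\theta}$ is even in $\theta$ and invariant under a common translation of all variables. Translating all contours together by $\theta bx$ does not change the integrals; the necessary decay comes from Lemma~\ref{lm:descent}. Hence the function is even in $\theta$.
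\end{proof}

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

Suppose that the lower bound fails. Then there is a sequence of configurations, with numbers $A>0$ and $B\in\R$ depending on the configuration, such that
\begin{equation}\label{eq:contra}
 \sup_x\big|\Prob(W\le\mu+\sigma x)-F(Ax+B)\big|=o(L).
\end{equation}
We pass to subsequences freely and reach a contradiction in every case.

\subsection{Two simple cases}

Suppose that $L\to0$. Comparing \eqref{eq:second} with \eqref{eq:contra} at $x=0$ and $x=1$ shows that $A-1$ and $B$ are $O(L)$. Hence, for each $x$,
\[
 \big((A-1)x+B\big)F'(x)=K_1x^2F'(x)-K_2F''(x)+o(L).
\]
Because $\kappa^2\le L$, we have $K_2\ge\frac3{40}L$. Divide by $L$ and take a subsequential limit. We find that $F''$ is $F'$ times a polynomial of degree at most $2$. The density $F'$ would then be Gaussian, contrary to \eqref{eq:tail}.

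Suppose next that $\nu$ stays away from $0$. By \eqref{eq:rel}, $2n\nu^3\le1$ and $\mu^2=\nu^{-2}\sum_jp_jq_j\le n\nu^{-2}$. So $n$ and $a_n-a_1$ are bounded, and after translation we may assume that $a$ converges. Then $W$ converges to a non-negative, non-constant random variable. By \eqref{eq:contra} and the convergence of types theorem, its law is an affine image of $F$. This is impossible because $F>0$ on $\R$.

From now on, $\nu\to0$ and $\epsilon\ge\sqrt L$ stays away from $0$.

\subsection{Subsequential limits}

Arrange each of $(p_j)$ and $(q_j)$ in decreasing order and extend it by zeros. Then $p_j,q_j\le j^{-1/3}$. We may assume that $b$, $\alpha_3$, $\beta_3$ and every $p_j$ and $q_j$ converge, and we use the same letters for the limits. The reflection $a\mapsto-a$ exchanges $p$ and $q$, so we may assume that $p_1>0$. Let $d$ be the number of $j$ with $p_j=p_1$.

Since $E(\zeta)-\zeta^3/3=O(\zeta^4)$, the sums $\sum_jE(p_jz)$ and $\sum_jE(q_jz)$ converge to
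\[
 \Psi_1(z)=\frac{\gamma_1z^3}3+\sum_jE(p_jz),\qquad\Psi_2(z)=\frac{\gamma_2z^3}3+\sum_jE(q_jz),
\]
where $\gamma_1=\alpha_3-\sum p_j^3\ge0$ and $\gamma_2=\beta_3-\sum q_j^3\ge0$. Along the sequence we have $\alpha_2=\beta_2\le1/b$, and so $\sum_{j>N}(p_j^3+q_j^3)\le2N^{-1/3}/b$. Hence, in the limit,
\begin{equation}\label{eq:bpos}
 b>0\quad\Longrightarrow\quad\gamma_1=\gamma_2=0,\quad\sum p_j^2\le1/b,\quad\sum q_j^2\le1/b.
\end{equation}
For $x\ge0$ put
\[
 f_1(z)=\exp\big(-xz-\tfrac12bx^2+\Psi_1(z)-\Psi_2(-z-bx)\big),
\]
and define $f_2$ by exchanging $\Psi_1$ and $\Psi_2$. In $\re z>0$ these functions are meromorphic, with poles at the points $1/p_j$ and $1/q_j$ respectively.

\begin{lm}
For $x\ge0$, the probability $\Prob(W\le\mu+\sigma x)$ converges along the sequence to
\begin{equation}\label{eq:limit}
 \mathcal F(x)=\sum_{k\ge0}\frac{(-1)^k}{k!^2}\int_{\Gamma_{c_0}^{2k}}\det\Big[\frac1{z_i+z'_j+bx}\Big]^2\prod_if_1(z_i)f_2(z_i')\,d\mathbf z\,d\mathbf z'.
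\end{equation}
\end{lm}

\begin{proof}
In \eqref{eq:scaled} take $c=c_0$ and $c'=-c_0-bx$, and substitute $w=-z'-bx$. Then $e^{V(z)-V(w)}=f_1(z)f_2(z')$, where for the moment $f_1$ and $f_2$ are formed from the finite configuration. For $\xi=z+bx$ in the right half-plane,
\[
 \partial_x\log f_1(z)=-(1-b\beta_2)\xi-b\sum_j\frac{q_j^2\xi}{1+q_j\xi}
\]
has non-positive real part. So $|f_1|$ is largest at $x=0$, and there Lemma~\ref{lm:descent} bounds it by $Ce^{-|z|/10}$ on $\Gamma_{c_0}$. The same holds for $f_2$. Since $\nu\to0$, Hadamard's inequality and dominated convergence give \eqref{eq:limit}.
\end{proof}

We now study $\mathcal F(x)$ as $x\to+\infty$. Constants may depend on the limiting parameters. The contours in \eqref{eq:limit} may be deformed within $\re z\ge c_0$ as long as no pole is crossed. Let $\|f_i\|$ be the $L^1$ norm on the chosen contour, and set
\[
 T(x)=\iint\frac{f_1(z)f_2(z')}{(z+z'+bx)^2}\frac{dz}{2\pi\ii}\frac{dz'}{2\pi\ii}.
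\]
By Hadamard's inequality,
\begin{equation}\label{eq:first}
 |1-\mathcal F(x)-T(x)|\le C\|f_1\|^2\|f_2\|^2\qquad\text{if }\|f_1\|\|f_2\|\le1.
\end{equation}

In each case below we shall find that $\mathcal F(x)\to1$ and that $\mathcal F(x)\ne1$ for large $x$. Then $\mathcal F$ takes two different values in $(0,1)$. Applying \eqref{eq:contra} at two such points shows that $A$ and $B$ converge, with $\lim A>0$. Denoting the limits by the same letters, we get
\begin{equation}\label{eq:types}
 \Prob(W\le\mu+\sigma x)\to F(Ax+B)\quad(x\in\R),\qquad\mathcal F(x)=F(Ax+B)\quad(x\ge0).
\end{equation}

We shall twice replace a wedge by a vertical line. This is allowed for an integrand $f$ that is integrable on the wedge and such that, for each $t>0$, $|f(t+\ii y)|$ decreases to $0$ as $|y|$ increases. Indeed, the integrals over horizontal connecting segments tend to $0$ by dominated convergence.

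\subsection{The case $q_1>0$}

\begin{lm}\label{lm:conc}
Suppose that $b=0$ or $q_1>0$. For large $x$ one can choose the contour for $f_1$, and a number $0<N_1(x)\le e^{-cx}$, so that the complex measures $f_1(z)dz/(2\pi\ii N_1)$ have bounded total variation, are tight, and converge weakly to a measure of non-zero total mass. If $b=0$, then $N_1=x^{d-1}e^{-x/p_1}$ and the limit is a point mass at $1/p_1$.
\end{lm}

\begin{proof}
We write $f_1(z)=e^{g-\lambda z}\chi_x(z)$. If $b=0$, take $g=0$ and $\lambda=x$. Then $\chi_x$ does not depend on $x$ and is bounded on $\Gamma_{c_0}$.

If $b>0$, put $m=bx$, $\beta=\sum q_j^2\in(0,1/b]$ and $\tilde q_j=q_j/(1+q_jm)$. Expanding $\Psi_2(-m-z)$ around $z=0$ gives the required form with
\begin{gather*}
 \lambda=\lambda(m)=(b^{-1}-\beta)m+\sum_j\frac{q_j^2m}{1+q_jm},\qquad g=-\int_0^m\lambda(t)\,dt,\\
 \chi_x(z)=\exp\Big(\Psi_1(z)+\frac{z^2}2\sum_j(q_j^2-\tilde q_j^2)-\sum_jE(-\tilde q_jz)\Big).
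\end{gather*}
The function $\lambda$ is increasing, and $\lambda\ge\beta/2$ for $m\ge1$. Hence $g\le-cx$ for large $x$. On $\Gamma_{c_0}$ we have $\re z^2\le2c_0\re z$, so Lemma~\ref{lm:descent} gives $|\chi_x(z)|\le Ce^{c_0\beta\re z}$ there. As $x\to\infty$, $\chi_xe^{-\Psi_1}$ tends to $e^{\beta z^2/2}$ locally uniformly.

Assume first that $\lambda\to\infty$; this includes the case $b=0$. Choose $\delta>0$ so that $1/p_1$ is the only pole with $0<\re z\le1/p_1+\delta$. Replace the part of the wedge in this region by a vertical segment on $\re z=1/p_1+\delta$, together with a clockwise circle of radius $1/\lambda$ around $1/p_1$. Take $N_1=e^g\lambda^{d-1}e^{-\lambda/p_1}$. Off the circle, the total variation is $O(e^{-\lambda\delta})$. On the circle it is bounded, and the mass tends to a non-zero multiple of $\oint e^{-\zeta}\zeta^{-d}d\zeta\ne0$.

Assume now that $\lambda\to\lambda_\infty<\infty$. Then $\beta=1/b\ge\sum p_j^2$ by \eqref{eq:bpos}. Keep the contour $\Gamma_{c_0}$ and take $N_1=e^g$. By dominated convergence the measures converge in total variation to $e^{-\lambda_\infty z}\chi(z)dz/2\pi\ii$, where
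\[
 \chi(z)=\exp\Big(\frac{z^2}2\Big(\beta-\sum_jp_j^2\Big)\Big)\prod_j\frac{e^{-p_jz}}{1-p_jz}.
\]
This is the moment generating function of an independent sum of a centered Gaussian variable, possibly zero, and centered exponential variables. The law of this sum is log-concave, has mean zero, and is unbounded above. So it has a density that is continuous and positive on $(0,\infty)$. Move the contour to the line $\re z=c_0$. By Laplace inversion the total mass is the value of this density at $\lambda_\infty>0$.
\end{proof}

Let $q_1>0$. Then Lemma~\ref{lm:conc} applies to $f_2$ as well, with some normalizing factor $N_2$. If $b>0$, the function $(bx)^2/(z+z'+bx)^2$ is bounded by $1$ on the contours and tends to $1$ locally uniformly. If $b=0$, both limit measures are point masses. In either case $|T|\asymp(1+bx)^{-2}N_1N_2$. Since $N_1N_2$ decays exponentially, \eqref{eq:first} yields
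\[
 1-\mathcal F(x)\asymp(1+bx)^{-2}N_1N_2.
\]
Therefore \eqref{eq:types} holds.

If $b=0$, we obtain $-\log(1-\mathcal F(x))\sim(p_1^{-1}+q_1^{-1})x$, which contradicts \eqref{eq:tail}. If $b>0$, the inequality $W\ge a_n-a_1$ reads $(W-\mu)/\sigma\ge-(p_1^{-1}+q_1^{-1})/b$. The right side is bounded along the sequence. This contradicts \eqref{eq:types}, because $F>0$ on $\R$.

\subsection{The case $q_1=0$}

Now $\Psi_2(z)=\gamma_2z^3/3$, and $b\gamma_2=0$. Taking $z'+bx$ as a new variable removes $b$ from the integrand of \eqref{eq:limit}. So we may set $b=0$. With $\gamma=\gamma_1+\gamma_2$, we then have $f_2(z)=e^{\psi(z)-xz}$, where
\[
 \psi(z)=\frac{\gamma z^3}3-\sum_jE(-p_jz),\qquad\psi'''(z)=2\gamma+\sum_j\frac{2p_j^3}{(1+p_jz)^3},\qquad\psi(0)=\psi'(0)=\psi''(0)=0.
\]
For $t>0$ and $y\ge0$,
\begin{equation}\label{eq:vertical}
 \partial_y\re\psi(t+\ii y)=-2\gamma ty-y\sum_jp_j^2\Big(1-\frac1{(1+p_jt)^2+p_j^2y^2}\Big)\le-\psi''(t)\,y.
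\end{equation}
Also $|\psi'''(t+\ii y)|\le\psi'''(t)\le\psi''(t)/t$, because $\psi'''$ decreases on $(0,\infty)$.

Let $r>0$ solve $\psi'(r)=x$, and let $\psi^*(x)=rx-\psi(r)\ge0$ be the Legendre transform. Then $r\to\infty$, $r=O(x)$ and $c\le\psi''(r)\le2r$ for large $x$. Move the contour of $f_2$ to the line $\re z=r$, and write $z=r+\ii y/\sqrt{\psi''(r)}$. By the bound on $\psi'''$, the function $e^{\psi^*(x)}f_2(z)$ tends to $e^{-y^2/2}$. By \eqref{eq:vertical} it is also dominated by $e^{-y^2/2}$. Combining this with Lemma~\ref{lm:conc} for $f_1$ and with \eqref{eq:first}, we obtain
\begin{equation}\label{eq:onesided}
 1-\mathcal F(x)\asymp\frac{x^{d-1}e^{-x/p_1}e^{-\psi^*(x)}}{r^2\sqrt{\psi''(r)}}.
\end{equation}

So \eqref{eq:types} holds again, and \eqref{eq:tail} gives $\psi^*(x)\sim\frac43(Ax)^{3/2}$. Since $\psi(r)=\gamma r^3/3+o(r^3)$, this forces $\gamma>0$. Consequently $r\asymp\psi''(r)\asymp\sqrt x$. Comparing \eqref{eq:onesided} with \eqref{eq:tail} once more, we find
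\[
 \psi^*(x)=\tfrac43(Ax+B)^{3/2}-x/p_1+(d-\tfrac34)\log x+O(1).
\]
The Legendre transform of $\frac43(Ax+B)^{3/2}-x/p_1$ is a cubic polynomial $\Pi(r)$. For large $r$, both the supremum defining $\Pi(r)$ and the supremum in $\psi(r)=\sup_{x\ge0}(rx-\psi^*(x))$ are attained at points $x\asymp r^2$. Therefore
\[
 \psi(r)=\Pi(r)-(2d-\tfrac32)\log r+O(1),
\]
and the leading coefficient of $\Pi$ must be $\gamma/3$. Taking a third difference gives
\[
 \psi(3r)-3\psi(2r)+3\psi(r)-\psi(0)=2\gamma r^3-(2d-\tfrac32)\log r+O(1).
\]
The left side is at least $2\gamma r^3$, because $\psi'''\ge2\gamma$ on $[0,\infty)$. Since $d\ge1$, this is a contradiction for large $r$. The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{proof}[Proof of Corollary~\ref{cor:spaced}]
By symmetry, $y_+-a_n=a_1-y_-=R_n\delta_n$ for some $R_n>0$. The first equation in \eqref{eq:crit} becomes $\delta_n^2=h_n(R_n)$, where
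\[
 h_n(R)=\frac2{n-1+2R}\sum_{j=0}^{n-1}\frac1{R+j}
\]
is decreasing in $R$. Moreover $\epsilon^{-3}=2\sum_{j=0}^{n-1}(1+j/R_n)^{-3}$. By \eqref{eq:sizes}, $L\to0$ if and only if $R_n\to\infty$. For fixed $R$ we have $nh_n(R)=2\log n-2\psi_0(R)+o(1)$, where $\psi_0$ is the digamma function, and $\psi_0(R)\to\infty$ as $R\to\infty$. Hence $R_n\to\infty$ if and only if $2\log n-n\delta_n^2\to+\infty$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
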